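# A short proof of the acoustic limit of the Boltzmann equation with Maxwell reflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang and Wu justified the acoustic limit of the hard-sphere Boltzmann equation in a half-space, with viscous and Knudsen boundary layers, for every accommodation coefficient $0<\alpha\le1$. We give a short, self-contained proof of their theorem, including the construction of all the layers. The Knudsen layer comes from the Riesz representation theorem. The $L^2$–$L^\infty$ estimate comes from a pointwise interpolation inequality, and the remainder from one contraction.

## 1. Introduction

### The theorem

Let $\Omega=\{x=(\bar x,x_3)\in\mathbb R^3:x_3>0\}$, $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $Rv=(\bar v,-v_3)$. Consider
$$\varepsilon(\partial_t+v\cdot\nabla_x)F=\iint|(v-v_*)\cdot\omega|\,(F'F'_*-FF_*)\,d\omega\,dv_*$$
with Maxwell reflection at a resting wall of unit temperature. For $F=\mu+\sqrt\mu f$, with $L$ and $\Gamma$ recalled in Section 2, the problem is
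$$\varepsilon(\partial_t+v\cdot\nabla_x)f+Lf=\Gamma(f,f),\tag{1}$$
$$f=\mathcal Mf:=(1-\alpha)f(Rv)+\alpha\sqrt{2\pi\mu}\int_{v_3'<0}|v_3'|\sqrt{\mu(v')}f(v')\,dv'\qquad(x_3=0,\ v_3>0).\tag{2}$$
Solutions are understood in the mild sense, that is, along almost every characteristic.

Put $\delta=\sqrt\varepsilon$, $\zeta=x_3/\delta$ and $\xi=x_3/\varepsilon$. The truncated Hilbert expansion is
$$f_a=\sum_{k=1}^6\delta^k\big(I_k(t,x,v)+B_k(t,\bar x,\zeta,v)+Z_k(t,\bar x,\xi,v)\big),\qquad Z_1=0.$$
The interior, viscous and Knudsen profiles $I_k,B_k,Z_k$ solve the usual hierarchy, written out in (10)–(16) below. They are the functions $F_k,F_k^b,F_k^{bb}$ of [JW], divided by $\sqrt\mu$. The *fluid data* are the initial values of the moments $(\rho_k,u_k,\theta_k)$ of $I_k$ and $(\bar u_k^b,\theta_k^b)$ of $B_k$.

A function of $x$, $(t,x)$ or $(t,\bar x)$ is *of class $r$* if it lies in $H^r$. A function of $(\bar x,\zeta)$ or $(t,\bar x,\zeta)$ is of class $r$ if its product with $\langle\zeta\rangle^r$ lies in $H^r$. Here $\langle y\rangle=(1+|y|^2)^{1/2}$. We write $[f]_m$ for the supremum of $\langle v\rangle^m|f|$ over all variables that have not been fixed, and $\|f\|_2$ for the $L^2_{x,v}$ norm.

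**Theorem.** *There is an integer $r_*$ with the following property. Let $0<\alpha\le1$, $l>2$ and $\tau>0$. Let the fluid data be of class $r_*$, with norm at most $\mathcal E$, and satisfy the corner compatibility conditions of Section 4. Then they determine the profiles on $[0,\tau]$. Suppose that*
$$F^{in}=\mu+\sqrt\mu\,\big(f_a(0)+\delta^5f_R^{in}\big)\ge0,\qquad \|f_R^{in}\|_2+\delta^3[f_R^{in}]_l\le\mathcal E_R.$$
*There are $\varepsilon_0,C>0$, depending only on $\alpha,l,\tau,\mathcal E,\mathcal E_R$, such that for $0<\varepsilon<\varepsilon_0$ the Boltzmann problem with datum $F^{in}$ has a solution on $[0,\tau]$ satisfying*
$$F=\mu+\sqrt\mu\,(f_a+\delta^5f_R)\ge0,\qquad \sup_{0\le t\le\tau}\big(\|f_R(t)\|_2+\delta^3[f_R(t)]_l\big)\le C.$$
*It is the only solution with $[(F-\mu)/\sqrt\mu]_l<\infty$.*

This contains Theorem 1.1 of [JW], which assumes $l\ge7$. That theorem also uses sufficiently large, unspecified Sobolev indices, and its layer spaces $\mathbb H^{2r}_j$, $j\ge0$, embed in our class $r$. The sign condition and the compatibility conditions are assumed there too, in Sections 1.1 and 3.1.

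### Previous work

The acoustic limit for renormalized solutions with Maxwell reflection is due to Jiang, Levermore and Masmoudi [JLM]. Guo, Jang and Jiang [GJJ] treated domains without boundary, combining Caflisch's truncated expansion [C] with Guo's $L^2$–$L^\infty$ method [G]. Sone's boundary layer expansion [S] was justified for $\alpha=0$ in [GHW], for $\alpha=O(\sqrt\varepsilon)$ in [JLT], and for fixed $\alpha\in(0,1]$, in the acoustic regime, in [JW].

The proof in [JW] is the only one we know. It refers to [GHW] for the method of bounding the profiles. It estimates the remainder by iterating Duhamel's formula twice and splitting the result into four regimes. It also imports the pointwise theory of the Knudsen layer, due to Huang and Wang [HW] for $\alpha=1$ and to He, Jiang and Wu [HJW] for $\alpha<1$. That theory builds on [BCN, CGS], and [JLW] extends it to general kernels. It is substantial: [HW] uses a penalized problem in a slab, uniform $L^\infty$ bounds, and limits in both parameters.

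### What is new

1. **The Knudsen layer is solved directly on the half-line.** We drop the diffuse term in (2) and solve a symmetric variational problem for the even part. Conservation of mass then shows that the dropped term vanishes. No approximating problems are needed.
2. **The $L^\infty$ estimate has no cutoffs or cases.** Interpolation between two classical bounds on the collision operator reduces it to two scalar inequalities.
3. **One induction constructs all orders.** Parity removes the convection terms from the viscous layer. Separation of variables reduces all regularity questions to scalar functions.

As by-products, $l>2$ suffices and uniqueness requires no smallness.

Several ingredients are borrowed. Even–odd formulations go back to Vladimirov in neutron transport; see [ES]. Li, Lu and Sun [LLS] used one for half-space problems in $L^2$ with partially absorbing walls, together with added damping and an inf–sup argument. The moments that identify the state at infinity are classical [BCN, CGS]. The change of variables in Lemma 4 is the one used in [G], and stretched variables appear in [EGKM]. Separated Knudsen profiles are used in [S, JW].

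We do not recover the continuity and Gaussian velocity bounds proved in [HW]. The theorem does not need them.

## 2. Standard facts

Let $(f,g)$ and $|f|_2$ be the inner product and norm of $L^2_v$. Write $\Gamma=\Gamma_+-\Gamma_-$, where
$$\Gamma_+(f,g)=\tfrac12\iint|(v-v_*)\cdot\omega|\sqrt{\mu_*}\,(f'g'_*+g'f'_*)\,d\omega\,dv_*$$
and $\Gamma_-$ is the same expression without primes. Then $L=-2\Gamma(\sqrt\mu,\cdot)=\nu-K$, where $\nu(v)$ is the collision frequency. Put $K_+=2\Gamma_+(\sqrt\mu,\cdot)$.

The spaces $L^2_\nu$ and $L^2_*$ have norms $|f|_\nu=|\nu^{1/2}f|_2$ and $|f|_*=|\nu^{-1/2}f|_2$. Double bars indicate an additional $L^2$ norm in the space variable. Let $P$ be the orthogonal projection onto
$$N=\big\{\big(\rho+u\cdot v+\theta\tfrac{|v|^2-3}2\big)\sqrt\mu\big\},$$
and put $f^\perp=f-Pf$. "Even" and "odd" refer to $v\mapsto Rv$.

We quote only the following textbook facts from kinetic theory; see [Gl, Chapter 3] and [CIP, Chapters 3 and 7].

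* **(F1)** $\nu\asymp\langle v\rangle$. The operator $L$ is symmetric with kernel $N$, and $(Lf,f)\ge c|f^\perp|_\nu^2$. Also $P\Gamma=0$, and $L,\Gamma$ commute with orthogonal transformations of $v$.
* **(F2)** $K$ and $K_+$ have kernels bounded by $C|v-v'|^{-1}e^{-|v-v'|^2/10}$, and $[Kf]_{m+1}+[K_+f]_{m+1}\le C_m[f]_m$ for $m\ge0$.

The kernel bound gives
$$|Kf|_2+[Kf]_0\le C|f|_2,\qquad\text{and}\qquad [Kf]_0\le C\ \text{ if }\ |f|\le1+|v_3|^{-1/2}.\tag{3}$$
For the second claim, integrate first in $\bar v'$. For $m\ge0$ and $l>2$ we also have
$$[\Gamma_\pm(f,g)]_{m-1}\le C[f]_m[g]_m,\qquad |\Gamma(f,g)|_*\le C|f|_\nu|g|_\nu\le C[f]_l|g|_\nu.\tag{4}$$
The first bound uses $\langle v\rangle\le\langle v'\rangle\langle v'_*\rangle$. The second uses Cauchy–Schwarz in $(v_*,\omega)$ and the collisional change of variables.

Since $\sqrt{2\pi}\int_{v_3>0}v_3\mu\,dv=1$, the function $\sqrt\mu$ satisfies (2). By the same identity and Cauchy–Schwarz, every $f$ satisfying (2) has
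$$(v_3f,\sqrt\mu)=0,\qquad (v_3f,f)\le0.\tag{5}$$

Let $\mathcal V$ be the space of functions $\phi(v)$ with $[\phi]_m<\infty$ for all $m$. Let $\mathcal Z$ be the space of functions $\psi(\xi,v)$ such that, for some $\sigma>0$, $[e^{\sigma\xi}\psi]_m<\infty$ for all $m$.

By (F1), $J=(L+P)^{-1}:L^2_*\to L^2_\nu$ is bounded and symmetric, with $(Jh,h)\asymp|h|_*^2$. It preserves parity and inverts $L$ on $N^\perp$. It also preserves $\mathcal V$: apply (3), and then (F2) repeatedly, to $\nu Jh=h+(K-P)Jh$.

## 3. The Knudsen layer

In this section a prime denotes $\partial_\xi$.

**Lemma 1.** *For $s\in\mathcal Z$ and $h\in\mathcal V$ there are $z\in\mathcal Z$ and $q\in N$ such that $v_3z'+Lz=s$ for $\xi>0$ and $z(0)+q+h$ satisfies (2). The function $z$ is unique, and $q$ is unique up to a multiple of $\sqrt\mu$.*

**Proof.** Passing to the unknown $z+e^{-\xi}h$, we may assume $h=0$. Next subtract $v_3\sqrt\mu\int_0^\xi(s,\sqrt\mu)$ from $f=z+q$. This function vanishes at $\xi=0$ and lies in $\mathcal Z+N$. The subtraction replaces $s$ by $s-(s,\sqrt\mu)v_3^2\sqrt\mu$, so we may also assume $(s,\sqrt\mu)\equiv0$. Let $\sigma$ be a decay rate of $s$, and let $s_e,s_o$ be its even and odd parts.

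*Step 1: the variational problem.* Suppose that $|\phi|_\nu$ and $|v_3\phi'|_*$ are locally square integrable on $[0,\infty)$. Then $\phi(\cdot,v)\in H^1_{loc}$ for almost every $v$, and the fundamental theorem of calculus gives
$$\int|v_3|\phi(\xi,v)^2\,dv\le C\int_\xi^{\xi+1}\big(|\phi|_\nu^2+|v_3\phi'|_*^2\big).$$
This justifies the traces and integrations by parts below.

Let $H$ be the space of such $\phi$ that are even and satisfy $\|v_3\phi'\|_*+\|\phi^\perp\|_\nu<\infty$. With $\beta=\alpha/(2-\alpha)>0$, set
$$\mathfrak a(\psi,\phi)=\int_0^\infty\big\{(J(v_3\psi'),v_3\phi')+(L\psi,\phi)\big\}\,d\xi+\beta\,(|v_3|\psi(0),\phi(0)).$$
Multiplication by $v_3$ is injective on the finite-dimensional space $N$, so $|\phi|_\nu\le C|\phi^\perp|_\nu+C|v_3\phi|_*$. Writing $v_3\phi(\xi)=v_3\phi(0)+\int_0^\xi v_3\phi'$, we obtain
$$|\phi(\xi)|_\nu\le C|\phi^\perp(\xi)|_\nu+C(1+\sqrt\xi)\,\mathfrak a(\phi,\phi)^{1/2}.$$
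Hence $(H,\mathfrak a)$ is a Hilbert space, and $\phi\mapsto\int_0^\infty(s,\phi+J(v_3\phi'))\,d\xi$ is bounded on it.

Let $f_e\in H$ represent this functional. Define the odd function
$$f_o=J(s_o-v_3f_e'),\tag{6}$$
which has $\|f_o\|_\nu<\infty$. The defining identity of $f_e$ becomes
$$\int_0^\infty\big\{(Lf_e-s_e,\phi)-(f_o,v_3\phi')\big\}\,d\xi+\beta(|v_3|f_e(0),\phi(0))=0\qquad(\phi\in H).$$
Taking first $\phi$ supported in $\xi>0$, and then $\phi$ with nonzero trace, gives
$$v_3f_o'+Lf_e=s_e,\qquad v_3f_o(0)=-\beta|v_3|f_e(0).$$
For $f=f_e+f_o$, the second relation says
$$f(0,v)=(1-\alpha)f(0,Rv)\qquad(v_3>0).\tag{7}$$

*Step 2: conservation laws.* Let $N_e$ be the even subspace of $N$. For $\chi\in N_e$, the function $(f_o,v_3\chi)$ is square integrable and has derivative $(s,\chi)$. Therefore
$$(f_o,v_3\chi)=-\int_\xi^\infty(s,\chi)=O(e^{-\sigma\xi}).\tag{8}$$
For $\chi=\sqrt\mu$ the integral vanishes, so $Pf_o=0$. Then (6) reads $v_3f_e'+Lf_o=s_o$, and hence $v_3f'+Lf=s$. Moreover, by (7),
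$$0=(f(0),v_3\sqrt\mu)=-\alpha\int_{v_3<0}|v_3|\sqrt\mu\,f(0,v)\,dv.$$
The diffuse term in (2) is thus zero, and $f(0)$ satisfies (2).

*Step 3: decay.* By (6) and (8), for $\chi\in N_e$,
$$(v_3f_e,J(v_3\chi))'=(Js_o-f_o,v_3\chi)=O(e^{-\sigma\xi}).$$
So these moments converge exponentially. The form $(q,\chi)\mapsto(v_3q,J(v_3\chi))$ is positive definite on $N_e$. Hence there is $q\in N_e$ with
$$(v_3(f_e-q),J(v_3\chi))=O(e^{-\sigma\xi})\qquad\text{for all }\chi\in N_e.$$
Put $z=f-q$. Since $Pz=Pf_e-q\in N_e$, the same positive definiteness gives
$$|z|_\nu\le C|z^\perp|_\nu+Ce^{-\sigma\xi}.\tag{9}$$

In particular $\|z\|_\nu<\infty$. The function $Y=(v_3z,z)$ satisfies $|Y|\le C|z|_\nu^2$ and, by (9),
$$Y'=2(s,z)-2(Lz,z)\le-c|z|_\nu^2+Ce^{-2\sigma\xi}.$$
Multiply by $w_n=\min(e^{2\gamma\xi},n)$, with $0<\gamma\le\sigma/2$, and integrate:
$$(c-C\gamma)\int_0^\infty w_n|z|_\nu^2\,d\xi\le Y(0)+C.$$
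Fix $\gamma$ so small that $C\gamma<c$ and $\gamma|v_3|\le\nu/2$. Letting $n\to\infty$ shows that $y=e^{\gamma\xi}z$ is square integrable.

*Step 4: pointwise bounds.* We have
$$v_3y'+(\nu-\gamma v_3)y=S:=Ky+e^{\gamma\xi}s,\qquad y(0,v)=(1-\alpha)y(0,Rv)-\alpha q(v)\quad(v_3>0).$$
Integrate from $\xi=\infty$ when $v_3<0$, and then from $\xi=0$ when $v_3>0$. The convolution kernel is at most $|v_3|^{-1}e^{-\nu|\xi|/(2|v_3|)}$. Its $L^2_\xi$ norm is $O(|v_3|^{-1/2})$ and its $L^1_\xi$ norm is $O(1/\nu)$.

By (3), $\|S(\cdot,v)\|_{L^2_\xi}$ is bounded uniformly in $v$. Hence $|y|\le C(1+|v_3|^{-1/2})$, and (3) gives $[S]_0<\infty$. The $L^1$ bound and (F2) now give
$$[S]_m<\infty\ \Longrightarrow\ [y]_{m+1}<\infty\ \Longrightarrow\ [S]_{m+1}<\infty.$$
Thus $z\in\mathcal Z$.

*Step 5: uniqueness.* Let $s=h=0$ and $f=z+q$. The mass flux $(v_3f,\sqrt\mu)$ is constant, and is zero by (5). So $q$ is even and $(v_3q,q)=0$. Then
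$$2\int_0^\infty(Lf,f)\,d\xi=(v_3f(0),f(0))\le0.$$
Hence $Lf=0$, $f'=0$ and $z=0$. Since $\alpha>0$, an even $q$ satisfying (2) is a multiple of $\sqrt\mu$. ∎

## 4. The expansion

### Two fluid problems

We need the following problems on $0<t<\tau$, with $\kappa>0$:
$$\partial_t\rho+\operatorname{div}u=G_0,\quad \partial_tu_i+\partial_i(\rho+\theta)=G_i,\quad \partial_t\theta+\tfrac23\operatorname{div}u=G_4,\quad u_3|_{x_3=0}=d;\tag{A}$$
$$\partial_tb-\kappa\partial_\zeta^2b=G,\qquad b|_{\zeta=0}=d.\tag{H}$$
Write either one as $\partial_tU=\mathcal AU+G$, $\mathcal BU=d$, $U(0)=U_0$, and define $U_{j+1}=\mathcal AU_j+\partial_t^jG(0)$. The data are *compatible to order $r$* if $\mathcal BU_j=\partial_t^jd(0)$ for $0\le j\le r$. Every sufficiently regular solution satisfies these conditions.

**Lemma 2.** *For each $r\ge2$ there is $r'$ such that data $(U_0,G,d)$ of class $r'$, compatible to order $r$, give a unique solution of class $r$. Its norm is bounded by a constant times the norm of the data.*

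**Proof.** Subtract $\sum_{j\le r}t^jU_j/j!$. Then subtract the remaining boundary datum, multiplied by $e^{-x_3}$ or $e^{-\zeta}$, from $u_3$ or $b$. For $r'$ large, this reduces the problem to $U_0=0$ and $d=0$, with $G$ of class $r$ and $\partial_t^jG(0)=0$ for $j<r$.

Reflect $u_3$ and $b$ oddly across the wall, and the other unknowns evenly. The whole-space acoustic group preserves $\int(\rho^2+|u|^2+\frac32\theta^2)$. The heat semigroup is bounded on $L^2(\langle\zeta\rangle^{2r}d\bar x\,d\zeta)$ for $t\le\tau$. The solution is
$$U(t)=\int_0^te^{s\mathcal A}G(t-s)\,ds.$$
Derivatives in $(t,\bar x)$ of order at most $r$ fall on $G$ without boundary terms. They are therefore bounded in these norms.

For (H), the identity $\kappa\partial_\zeta^2b=\partial_tb-G$ controls the normal derivatives of even order. Interpolation on unit intervals controls those of odd order. For (A), use
$$\partial_3u_3=G_0-\partial_t\rho-\partial_1u_1-\partial_2u_2,\qquad \partial_3(\rho+\theta)=G_3-\partial_tu_3,$$
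$$3\theta-2\rho=\int_0^t(3G_4-2G_0),\qquad \partial_3u_i=\partial_iu_3+\int_0^t(\partial_3G_i-\partial_iG_3)\quad(i=1,2).$$
These express $\partial_3U$ through $\partial_tU$, $\nabla_{\bar x}U$ and a function in $H^{r-1}$. Induction on the number of normal derivatives gives $U\in H^r$. Uniqueness follows from the energy identities. ∎

### The hierarchy

Put $D=\partial_t+\bar v\cdot\nabla_{\bar x}$. Profiles with index $\le0$ are zero, and $|_0$ denotes restriction to the wall. The Taylor coefficients of the outer terms in the layer variables are
$$\widehat I_k=\sum_{n\ge0}\frac{\zeta^n}{n!}\,\partial_3^nI_{k-n}|_0,\qquad W_k=\sum_{n\ge0}\frac{\xi^n}{n!}\big(\partial_3^nI_{k-2n}+\partial_\zeta^nB_{k-n}\big)|_0.$$
Equating powers of $\delta$ in (1)–(2) gives
$$LI_k=S_k^I:=-(D+v_3\partial_3)I_{k-2}+\sum_{i+j=k}\Gamma(I_i,I_j),\tag{10}$$
$$LB_k=S_k^B:=-DB_{k-2}-v_3\partial_\zeta B_{k-1}+\sum_{i+j=k}\Gamma(2\widehat I_i+B_i,B_j),\tag{11}$$
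$$(v_3\partial_\xi+L)Z_k=S_k^Z:=-DZ_{k-2}+\sum_{i+j=k}\Gamma(2W_i+Z_i,Z_j),\tag{12}$$
$$(I_k+B_k+Z_k)|_0\ \text{ satisfies (2)}.\tag{13}$$
The layers must vanish at infinity.

To state the solvability conditions, put $\chi_1=v_1\sqrt\mu$, $\chi_2=v_2\sqrt\mu$ and $\chi_3=\frac12(|v|^2-5)\sqrt\mu$. Gaussian integration gives $v_3\chi_i\perp N$ and $(v_n\chi_i,\chi_j)=0$ for $n=1,2,3$. The conditions are
$$P(D+v_3\partial_3)I_k=0,\tag{14}$$
$$(DB_{k-1}+v_3\partial_\zeta B_k,\chi)=0\qquad(\chi=\sqrt\mu,\ v_3\sqrt\mu),\tag{15}$$
$$(DB_k,\chi_i)+\partial_\zeta\big(S_{k+1}^B,J(v_3\chi_i)\big)=0\qquad(i=1,2,3).\tag{16}$$
If $LB_{k+1}=S^B_{k+1}$, then $(S^B_{k+1},J(v_3\chi_i))=(v_3B_{k+1},\chi_i)$. Thus (16) is the condition $S^B_{k+2}\perp\chi_i$, written using only profiles of order at most $k$.

Call the profiles *separated* if $I_k$, $B_k$ and $Z_k$ are finite sums of terms
$$c(t,x)\phi(v),\qquad c(t,\bar x,\zeta)\phi(v),\qquad c(t,\bar x)\psi(\xi,v),$$
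respectively, where $\phi\in\mathcal V$ and $\psi\in\mathcal Z$ do not depend on the data.

The construction below solves finitely many problems (A) and (H), each in a fixed class. The *corner compatibility conditions* of the theorem are that each problem be compatible to the corresponding order. They constrain only the fluid data, because time derivatives at $t=0$ are computed from the equations. They hold, for example, if the layer data are zero and the interior data vanish near the wall.

**Proposition 3.** *For $r_*$ large enough, compatible fluid data of class $r_*$ determine a separated solution of (10)–(16), $1\le k\le6$, with coefficients of class $8$. The function $f_a$ satisfies (2). For $0<\delta\le1$, it and its residual*
$$\mathcal R=\varepsilon(\partial_t+v\cdot\nabla_x)f_a+Lf_a-\Gamma(f_a,f_a)$$
*satisfy, with $C=C(\alpha,l,\tau,\mathcal E)$,*
$$[f_a]_l\le C\delta,\qquad \sup_{t\le\tau}\big(\|\mathcal R(t)\|_2+[\mathcal R(t)]_l\big)\le C\delta^7.\tag{17}$$

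**Proof.** *Construction.* Suppose that all orders below $k$ are known. Then so are $S_k^I,S_k^B,S_k^Z$. We have $PS_k^I=0$ by (14) at order $k-2$. We have $PS_k^B=0$ by (11) and (15) at order $k-1$ and (16) at order $k-2$. Write
$$B_k=B_k^\perp+(p_k^b+u_{k,3}^bv_3)\sqrt\mu+b_k,\qquad b_k=u_{k,1}^b\chi_1+u_{k,2}^b\chi_2+\theta_k^b\chi_3.$$

(i) Equations (10) and (11) give $I_k^\perp=JS_k^I$ and $B_k^\perp=JS_k^B$. Equation (15) and decay give
$$u_{k,3}^b=\int_\zeta^\infty(DB_{k-1},\sqrt\mu),\qquad p_k^b=-(B_k^\perp,v_3^2\sqrt\mu)+\int_\zeta^\infty(DB_{k-1},v_3\sqrt\mu).$$

(ii) Apply Lemma 1 term by term to $s=S_k^Z$ and $h=(I_k^\perp+B_k^\perp)|_0$. This yields $Z_k$ and $q_k(t,\bar x)\in N$. Let $u_k^q,\theta_k^q$ be the velocity and temperature of $q_k$. By Lemma 1, condition (13) is equivalent to
$$(u_k+u_k^b)|_0=u_k^q,\qquad(\theta_k+\theta_k^b)|_0=\theta_k^q.\tag{18}$$

(iii) Equation (14) is the system (A) for $(\rho_k,u_k,\theta_k)$, with a source determined by $I_k^\perp$. The normal component of (18) supplies its boundary datum. Lemma 2 gives $I_k$.

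(iv) It remains to find $b_k$. For $k=1$, steps (i)–(iii) give $B_1=b_1$, $Z_1=0$, $I_1\in N$ and $u_{1,3}|_0=0$. Thus $\widehat I_1$ and $B_1$ are even.

For every $k$, the collision terms of $S^B_{k+1}$ containing $b_k$ pair it with $\widehat I_1$ or $B_1$. These terms are even, while $J(v_3\chi_i)$ is odd, so they drop out of (16). Also $(\bar v\cdot\nabla_{\bar x}b_k,\chi_i)=0$. Hence (16) reads
$$\partial_t(b_k,\chi_i)-\partial_\zeta^2\big(v_3b_k,J(v_3\chi_i)\big)=\text{known terms}.$$
The matrices $(\chi_j,\chi_i)$ and $(v_3\chi_j,J(v_3\chi_i))$ are positive definite. They are diagonal, by reflection in $v_1$ and $v_2$. We therefore have three problems (H), with boundary data from the remaining components of (18). Lemma 2 gives $b_k$.

Every step is forced, so the profiles are unique.

*Regularity.* Each step preserves separation, by (4), Lemma 1 and $J\mathcal V\subset\mathcal V$. Besides Lemma 2 and linear combinations, the operations on coefficients are derivatives, traces, products, multiplication of a layer function by $\zeta$, and $\int_\zeta^\infty$. Powers of $\zeta$ always accompany a factor $B_j$.

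By the Sobolev inequalities and Cauchy–Schwarz, each operation has finite loss: for every $r$, its output is bounded in class $r$ when its inputs are bounded in some class $r'$. There are finitely many operations. Working backwards from class $8$ fixes the order of each use of Lemma 2, and finally $r_*$.

*Residual.* Let $I=\sum_{k\le6}\delta^kI_k$, and define $B,Z$ in the same way. Then
$$\begin{aligned}\mathcal R={}&\{\delta^2(D+v_3\partial_3)I+LI-\Gamma(I,I)\}\\&+\{\delta^2DB+\delta v_3\partial_\zeta B+LB-\Gamma(2I+B,B)\}\\&+\{\delta^2DZ+v_3\partial_\xi Z+LZ-\Gamma(2I+2B+Z,Z)\}.\end{aligned}$$
Coefficients of class $8$ have bounded derivatives up to order $5$. Taylor's formula gives, uniformly in $(t,\bar x)$ and with any polynomial weight in $v$,
$$I=\sum_{i\le5}\delta^i\widehat I_i+O(\delta^6\langle\zeta\rangle^5),\qquad I+B=\sum_{i\le5}\delta^iW_i+O(\delta^6\langle\xi\rangle^5).$$
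Insert these in the second and third braces, respectively. The Taylor errors are multiplied by $B$ or $Z$, which carry a factor $\delta$. The terms of order $\delta^k$, $k\le6$, cancel by (10)–(12).

By (4), $[\mathcal R(t,x)]_l$ is therefore at most $C\delta^7$ times a finite sum of functions
$$|c(t,x)|,\qquad\langle\zeta\rangle^5|c(t,\bar x,\zeta)|,\qquad e^{-\gamma\xi}|c(t,\bar x)|,$$
where $\gamma>0$ and $c$ is a coefficient or one of its first derivatives. These are bounded in $L^2_x\cap L^\infty_x$, uniformly in $t$ and $\delta$, because $dx_3=\delta\,d\zeta=\delta^2d\xi$. This proves the residual bound. The bound on $f_a$ is immediate, and (2) follows from (13). ∎

## 5. The linear evolution

In this section $\varepsilon=1$ and $0\le t\le T<\infty$. Constants do not depend on $T$. Put
$$\|g\|_X=\|g\|_2+[g]_l.$$

The problem $(\partial_t+v\cdot\nabla_x+\nu)g=S$, $g(0)=g_0$, with boundary condition (2), has an explicit solution, since a particle meets the wall at most once. Choose Borel representatives of $g_0,S$ that obey their bounds everywhere, and extend them by zero outside $\Omega$. Put
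$$g^\circ(t,x,v)=e^{-\nu t}g_0(x-tv,v)+\int_0^te^{-\nu s}S(t-s,x-sv,v)\,ds.$$
With $t_b=x_3/v_3$, the solution is
$$\mathcal G(g_0,S)=g^\circ+\mathbf 1_{\{x_3<tv_3\}}\,e^{-\nu t_b}(\mathcal Mg^\circ)(t-t_b,x-t_bv,v).\tag{19}$$
In particular $\mathcal G$ preserves order.

**Lemma 4.** *Let $g=\mathcal G(g_0,S)$.*

*(a) For $m\ge0$, $[g]_m\le C[g_0]_m+C\min([S]_{m-1},T[S]_m)$.*

*(b) If $\|g_0\|_2^2+\int_0^T\|S\|_*^2\,dt<\infty$, then $\int_0^T\|g\|_\nu^2\,dt<\infty$ and*
$$\tfrac12\tfrac d{dt}\|g\|_2^2+\|g\|_\nu^2\le\int_\Omega(S,g)\,dx.$$

*(c) If $g_0=0$, $|S|\le\langle v\rangle^{-l}\phi(t,x)$ and $p>3$, then*
$$\sup_{t,x}|g(t,x)|_2\le C\sup_t\|\phi(t)\|_{L^p(\Omega)}.$$

**Proof.** Part (a) follows from (19) and $\int_0^te^{-\nu s}ds\le\min(1/\nu,T)$.

For (b), integrate $\frac12(\partial_t+v\cdot\nabla_x)g^2+\nu g^2=Sg$ along characteristics for each fixed $v$. Do this first for $v_3<0$. Since $2|Sg|\le\nu g^2+S^2/\nu$, this part of the solution has finite energy, and its trace is square integrable against $|v_3|$. The same then holds for $v_3>0$. Add the two identities and use (5).

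For (c), extend $\phi$ evenly in $x_3$, let $\nu_0=\inf\nu$, and put
$$\Phi(t,x,v)=\langle v\rangle^{-l}\int_0^te^{-\nu_0s}\phi(t-s,x-sv)\,ds.$$
The direct and specular terms of (19) are each bounded by $\Phi$. The diffuse term is bounded by $C\sqrt\mu\,\sup_{t,x}|\Phi(t,x)|_2$. Hölder's inequality and the change of variables $v\mapsto x-sv$ give
$$|\Phi(t,x)|_2\le C\int_0^te^{-\nu_0s}s^{-3/p}\|\phi(t-s)\|_{L^p}\,ds.$$
Since $p>3$, the claim follows. ∎

**Lemma 5.** *Let $g_0\in X$ and $[S]_{l-1}+\int_0^T\|S\|_*^2\,dt<\infty$. The problem $(\partial_t+v\cdot\nabla_x+L)g=S$, $g(0)=g_0$, with boundary condition (2), has a unique solution bounded in $X$. It satisfies*
$$\tfrac12\tfrac d{dt}\|g\|_2^2+c\|g^\perp\|_\nu^2\le\int_\Omega(S,g)\,dx,\tag{20}$$
$$[g]_l\le C\Big([g_0]_l+[S]_{l-1}+\sup_t\|g(t)\|_2\Big).\tag{21}$$

**Proof.** The equation is
$$g=\mathcal G(g_0,S)+\mathcal G(0,Kg).$$
The operator $K$ is bounded on $X$. By Lemma 4(a) and (b), the right side is therefore a contraction on time intervals of a fixed length. This gives existence and uniqueness on $[0,T]$. Inequality (20) follows from (b) and (F1).

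For (21), introduce the finite numbers
$$A=[g]_l,\qquad M=\sup_{t,x}|g(t,x)|_2,\qquad E=\sup_t\|g(t)\|_2,\qquad D_0=[g_0]_l+[S]_{l-1}.$$
By (3) and (F2), $|Kg|$ is bounded both by $C|g(t,x)|_2$ and by $CA\langle v\rangle^{-l-1}$. Interpolating with $\vartheta=1/(l+1)$ gives
$$|Kg(t,x,v)|\le C\langle v\rangle^{-l}A^{1-\vartheta}|g(t,x)|_2^{\vartheta}.$$
Apply Lemma 4(a), and Lemma 4(c) with $p=2/\vartheta>3$:
$$A\le CD_0+CA^{1-\vartheta}M^\vartheta,\qquad M\le CD_0+CA^{1-\vartheta}E^\vartheta.$$
By Young's inequality, the first bound gives $A\le C(D_0+M)$. Insert the second and apply Young's inequality again to obtain $A\le C(D_0+E)$. ∎

## 6. Proof of the theorem

**Rescaling.** The half-space is invariant under dilations. Evaluate $f,f_a,\mathcal R$ at $(\varepsilon t,\varepsilon x,v)$, keeping their names, and put $g=f-f_a$ and $T=\tau/\varepsilon$. We must solve
$$(\partial_t+v\cdot\nabla_x+L)g=\Gamma(2f_a+g,g)-\mathcal R,\qquad g(0)=g_0,\tag{22}$$
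on $[0,T]$, with boundary condition (2). The norm in the theorem becomes the $X$ norm:
$$\|g(t)\|_X=\varepsilon\big(\|f_R(\varepsilon t)\|_2+\delta^3[f_R(\varepsilon t)]_l\big).\tag{23}$$
By the hypothesis and (17), there is a constant $C_a\ge1$ such that
$$\|g_0\|_X\le\mathcal E_R\,\varepsilon,\qquad[f_a]_l\le C_a\delta,\qquad\sup_t\|\mathcal R\|_X\le C_a\varepsilon^2.$$

**Existence and the bound.** For $0<\lambda\le1$ define the complete norm
$$\mathcal N(g)=\sup_{t\le T}e^{-\lambda t}\|g(t)\|_X+\Big(\lambda\int_0^Te^{-2\lambda t}\|g\|_\nu^2\,dt\Big)^{1/2}.$$
Let $g$ be the solution given by Lemma 5 for $S=\Gamma(h,\tilde g)-\mathcal R$. We claim that
$$\mathcal N(g)\le C_0\Big(\|g_0\|_X+\lambda^{-1}\sup_t\|\mathcal R\|_X+\lambda^{-1/2}[h]_l\,\mathcal N(\tilde g)\Big),\tag{24}$$
with $C_0$ independent of $\lambda$ and $T$.

Indeed, $P\Gamma=0$, so (20) and (4) give
$$\tfrac d{dt}\|g\|_2^2+c\|g^\perp\|_\nu^2\le C[h]_l^2\|\tilde g\|_\nu^2+\lambda\|g\|_2^2+\lambda^{-1}\|\mathcal R\|_2^2.$$
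Multiply by $e^{-2\lambda t}$, integrate, and use $\lambda\|g\|_\nu^2\le C(\lambda\|g\|_2^2+\|g^\perp\|_\nu^2)$. This bounds the $L^2$ parts of $\mathcal N(g)$. For the remaining part, apply (21) and (4) on $[0,t]$ and multiply by $e^{-\lambda t}$. This proves (24).

Now choose
$$\lambda=(8C_0C_a)^2\varepsilon,\qquad \eta=2C_0\Big(\|g_0\|_X+\lambda^{-1}\sup_t\|\mathcal R\|_X\Big).$$
Then $\eta\le C\varepsilon$, and $\lambda T$ is independent of $\varepsilon$. For small $\varepsilon$ we have $\lambda\le1$, and every $\tilde g$ with $\mathcal N(\tilde g)\le\eta$ satisfies
$$[\tilde g]_l\le e^{\lambda T}\eta\le C_a\delta.$$

Map such a $\tilde g$ to the linear solution with datum $g_0$ and source $\Gamma(2f_a+\tilde g,\tilde g)-\mathcal R$. By (24), this map preserves the ball $\mathcal N\le\eta$. The difference of two sources is
$$\Gamma(2f_a+\tilde g_1+\tilde g_2,\ \tilde g_1-\tilde g_2).$$
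So (24), with zero datum and residual, gives the Lipschitz constant $4C_0C_a\delta\lambda^{-1/2}=\frac12$. The fixed point solves (22) and has $\sup_t\|g\|_X\le C\varepsilon$. By (23), this is the required bound. Note also that $[f]_l\le2C_a\delta$.

**Positivity.** Let $\varphi=F/\sqrt\mu=\sqrt\mu+f$ and $n=\max(-\varphi,0)\le|f|$. Then $n(0)=0$, and $n\le\mathcal Mn$ at the wall. The equation is $(\partial_t+v\cdot\nabla_x)\varphi=\Gamma(\varphi,\varphi)$, and
$$\Gamma_+(\varphi,\varphi)\ge-2\Gamma_+(\sqrt\mu+|f|,n),\qquad|\Gamma_-(\varphi,\varphi)-\nu\varphi|\le C\langle v\rangle[f]_0|\varphi|.$$
Hence, along characteristics,
$$(\partial_t+v\cdot\nabla_x+\nu)n\le K_+n+2\Gamma_+(|f|,n)+C\langle v\rangle[f]_0\,n.$$
Compare with (19), and use Lemma 4(a), (F2) and (4). On $[0,T_1]$ this gives
$$[n]_l\le C(T_1+\delta)[n]_l.$$
Thus $n=0$ there if $T_1$ and $\delta$ are small. Repeating the argument gives $F\ge0$ on the whole interval.

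**Uniqueness.** Let $f+d$ be another solution with the same datum and $[d]_l<\infty$. Then
$$d=\mathcal G\big(0,\,Kd+\Gamma(2f+d,d)\big).$$
By (4), the source is bounded in $[\cdot]_{l-1}$. Lemma 4(a), with $m=l-1$, gives two bounds on $[0,T_1]$:
$$[d]_{l-1}\le C_dT_1,\qquad[d]_{l-1}\le C\big(T_1+\delta+[d]_{l-1}\big)[d]_{l-1}.$$
Here only $C_d$ depends on $d$, through $[d]_l$ on $[0,T]$. Take $C\delta\le\frac12$, and then $T_1$ small. It follows that $d=0$ on $[0,T_1]$, and by repetition on $[0,T]$. ∎

**The acoustic limit.** Return to the original variables. The moments of $I_1\in N$ solve (A) with $G=0$ and $d=0$. Since $\|B_1\|_2\le C\delta^{1/2}$, the theorem gives the rate of [JW]:
$$\sup_{t\le\tau}\Big\|\frac{F-\mu}{\sqrt{\varepsilon\mu}}-I_1\Big\|_2\le C\varepsilon^{1/4}.$$

## References

[BCN] C. Bardos, R. Caflisch, B. Nicolaenko, The Milne and Kramers problems for the Boltzmann equation of a hard sphere gas, *Comm. Pure Appl. Math.* 39 (1986), 323–352.

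[C] R. Caflisch, The fluid dynamic limit of the nonlinear Boltzmann equation, *Comm. Pure Appl. Math.* 33 (1980), 651–666.

[CGS] F. Coron, F. Golse, C. Sulem, A classification of well-posed kinetic layer problems, *Comm. Pure Appl. Math.* 41 (1988), 409–435.

[CIP] C. Cercignani, R. Illner, M. Pulvirenti, *The Mathematical Theory of Dilute Gases*, Springer, 1994.

[EGKM] R. Esposito, Y. Guo, C. Kim, R. Marra, Stationary solutions to the Boltzmann equation in the hydrodynamic limit, *Ann. PDE* 4 (2018).

[ES] H. Egger, M. Schlottbom, A mixed variational framework for the radiative transfer equation, *Math. Models Methods Appl. Sci.* 22 (2012).

[G] Y. Guo, Decay and continuity of the Boltzmann equation in bounded domains, *Arch. Ration. Mech. Anal.* 197 (2010), 713–809.

[GHW] Y. Guo, F. Huang, Y. Wang, Hilbert expansion of the Boltzmann equation with specular boundary condition in half-space, *Arch. Ration. Mech. Anal.* 241 (2021), 231–309.

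[GJJ] Y. Guo, J. Jang, N. Jiang, Acoustic limit for the Boltzmann equation in optimal scaling, *Comm. Pure Appl. Math.* 63 (2010), 337–361.

[Gl] R. Glassey, *The Cauchy Problem in Kinetic Theory*, SIAM, 1996.

[HJW] He, N. Jiang, Y. Wu, Boundary layer solution of the Boltzmann equation for Maxwell reflection boundary condition, preprint, 2024, as cited in [JW, JLW].

[HW] F. Huang, Y. Wang, Boundary layer solution of the Boltzmann equation for diffusive reflection boundary conditions in half-space, *SIAM J. Math. Anal.* 54 (2022), 3480–3534.

[JLM] N. Jiang, C. D. Levermore, N. Masmoudi, Remarks on the acoustic limit for the Boltzmann equation, arXiv:0903.5086.

[JLT] N. Jiang, Y.-L. Luo, S. Tang, Compressible Euler limit from Boltzmann equation with Maxwell reflection boundary condition in half-space, arXiv:2101.11199.

[JLW] N. Jiang, Y.-L. Luo, Y. Wu, Knudsen boundary layer equations for full ranges of cutoff collision kernels: Maxwell reflection boundary with all accommodation coefficients in [0,1], arXiv:2407.02852.

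[JW] N. Jiang, Y. Wu, Kinetic-fluid boundary layers and acoustic limit for the Boltzmann equation with general Maxwell reflection boundary condition, arXiv:2501.08707.

[LLS] Q. Li, J. Lu, W. Sun, Half-space kinetic equations with general boundary conditions, arXiv:1509.03225.

[S] Y. Sone, *Molecular Gas Dynamics: Theory, Techniques, and Applications*, Birkhäuser, 2007.
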